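\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\rk}{rank}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\underline{\mathbb C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Hp}{\mathcal H_+}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\zbar}{\bar z}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title{Replacements and harmonic maps, without cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

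\begin{abstract}
Pacheco and Wood proved that, for $k\leq 5$, every harmonic map of finite uniton number from a Riemann surface to the Grassmannian $G_k(\C^n)$ arises from a reducible one by finitely many forward replacements. We give a short proof which is valid for all $k$. In place of their theory of nilpotent cycles, it uses the observation that a forward replacement lowers the degree of the determinant of a polynomial loop. The same observation gives their finer description of maps into $G_2(\C^n)$ and the termination of the harmonic sequence.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Results}
A map between Riemannian manifolds is \emph{harmonic} if its energy $\frac12\int|d\vp|^2$ is stationary under compactly supported variations. F.~E.~Burstall and J.~C.~Wood \cite{BW} studied harmonic maps from $S^2$ to a complex Grassmannian $G_k(\C^n)$ by means of \emph{forward} and \emph{backward replacements}, which exchange a subbundle of the map for its image under a second fundamental form. For $k\leq5$, they showed that these operations connect any such map to a \emph{reducible} one, which is in turn built from a harmonic map of lower rank. Descriptions of harmonic $2$-spheres for arbitrary $k$ followed in \cite{BS,Wolfson,Wood}.

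R.~Pacheco and Wood \cite{PW} carried the theorems of \cite{BW} over to arbitrary Riemann surfaces, for maps of \emph{finite uniton number} in the sense of K.~Uhlenbeck \cite{Uhlenbeck}. Starting from the finiteness criterion of \cite{APW1}, they prove that several families of cycles of second fundamental forms are nilpotent. They then choose replacements case by case, according to the rank and nilorder of the first return map, so as eventually to raise the isotropy order. We show that there is no need to choose: every non-trivial forward replacement lowers a certain non-negative integer (Proposition~\ref{prop:descent}). Our results are as follows.

(i) We prove the main structure theorem of Pacheco and Wood \cite[Theorem 2.28]{PW}, with the restriction $k\leq5$ removed (Theorem~\ref{th:main}).

(ii) We deduce its finer form for $k=2$ \cite[Theorem 2.12]{PW}, with no assumption on the isotropy order (Theorem~\ref{th:G2}).

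(iii) We recover their extension \cite[Theorem 3.5]{PW} of J.~G.~Wolfson's theorem on harmonic sequences (Theorem~\ref{th:sequence}). They apply this to tori of finite type \cite[Theorem 3.6]{PW}; we add a direct proof of that result, valid for maps into $\U(n)$ (Theorem~\ref{th:tori}).

No result of \cite{PW} or \cite{APW1} is used. We do not reprove the nilpotency of the cycles in \cite{PW}, or the results there on real and quaternionic targets and on constant curvature.

The method has several antecedents. Dividing a linear factor out of a polynomial loop is the basic step in the factorization theorems of Uhlenbeck \cite{Uhlenbeck} and G.~Segal \cite{Segal}, and G.~Valli \cite{Valli} argued on $S^2$ by descent on the energy. Closest to our argument is the factorization by images of $A^\vp_z$, see \cite[Example 4.7]{SW1} and the Gauss sequence of \cite{APW1}. The change of gauge in Lemma~\ref{lem:gauge} is essentially the order $2$ case of one in \cite[Proposition 3.3 and Theorem 4.2]{APW2}. What we add is that, in this gauge, \emph{every} forward replacement divides a factor out of the loop and leaves it polynomial.

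\subsection{Background}
In what follows, $M$ is any connected Riemann surface, $\ov M$ is the same surface with the conjugate complex structure, and $z$ is a local complex coordinate on $M$; nothing will depend on the choice of $z$. By a \emph{loop} we mean a smooth map $\Phi:S^1\times M\to\U(n)$ with $\Phi(1,\cdot)=I$. It is \emph{polynomial} if $\Phi=\sum_{j=0}^r\la^j\Phi_j$ for some matrix-valued functions $\Phi_j$ on $M$.

For a smooth map $\vp:M\to\U(n)$, write $\frac12\vp^{-1}d\vp=A^\vp_z\,dz+A^\vp_{\zbar}\,d\zbar$. A loop $\Phi$ is an \emph{extended solution associated to $\vp$} if
\begin{equation}\label{extsol}
\Phi^{-1}\pa_z\Phi=(1-\la^{-1})A^\vp_z,\qquad \Phi^{-1}\pa_{\zbar}\Phi=(1-\la)A^\vp_{\zbar};
\end{equation}
taking adjoints shows that either equation implies the other. A map which has an associated extended solution is harmonic \cite{Uhlenbeck}. It is of \emph{finite uniton number} if it has a polynomial one. The next lemma is well known (for (ii), see \cite[Example 4.2]{SW2}).

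\begin{lemma}\label{lem:basic}
Let $\vp:M\to\U(n)$ be harmonic of finite uniton number. Then {\rm(i)} $\vp$ is also of finite uniton number on $\ov M$, and {\rm(ii)} $A^\vp_z$ is nilpotent.
\end{lemma}

\begin{proof}
Let $\Phi$ be a polynomial solution of \eqref{extsol}, of degree $r$. For (i), use the loop $\la^r\Phi(\la^{-1},\cdot)$. For (ii), induction on $m$ shows that $\Phi^{-1}\pa_z^m\Phi$ is $\la^{-m}(-A^\vp_z)^m$ plus higher powers of $\la$. Since $\Phi^{-1}=\Phi^*$, no power below $\la^{-r}$ can occur. Hence $(A^\vp_z)^{r+1}=0$.
\end{proof}

\subsection{Maps into a Grassmannian}
We use the notation of \cite{BW,PW}. A smooth map $\vp:M\to G_k(\C^n)$ is identified with a rank $k$ subbundle of $\CC^n=M\times\C^n$, and also with the map $\pi_\vp-\pi_\vp^\perp$ into $\U(n)$. Here $\pi_\vp$ and $\pi_\vp^\perp$ are the orthogonal projections onto $\vp$ and $\vp^\perp$. The second identification is by a totally geodesic embedding, so it respects harmonicity.

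The \emph{second fundamental forms} of two orthogonal subbundles $\vp,\psi$ are the bundle maps $\vp\to\psi$ given on sections by $A'_{\vp,\psi}s=\pi_\psi\pa_zs$ and $A''_{\vp,\psi}s=\pi_\psi\pa_{\zbar}s$. When $\psi=\vp^\perp$ we write simply $A'_\vp$ and $A''_\vp$. In matrix identities, these maps are extended by zero on $\vp^\perp$. The definitions give
\begin{equation}\label{identities}
A''_{\psi,\vp}=-(A'_{\vp,\psi})^*,\qquad
\pa_z\pi_\vp=A'_\vp-A'_{\vp^\perp},\qquad
A^\vp_z=-A'_\vp-A'_{\vp^\perp}.
\end{equation}
Each subbundle $\vp$ carries the Koszul--Malgrange holomorphic structure, with $\bar\pa$-operator $\pi_\vp\pa_{\zbar}$. Thus a subbundle $\be\subseteq\vp$ is holomorphic in $\vp$ precisely when $A'_{\vp\ominus\be,\,\be}=0$, that is, when its orthogonal complement $\vp\ominus\be$ is antiholomorphic in $\vp$.

We need two standard facts. First, \emph{if $\vp$ is harmonic, then $A'_\vp$ and $A'_{\vp^\perp}$ are holomorphic} \cite[Lemma 1.3]{BW}. Second, \emph{a holomorphic bundle map over $M$ has constant rank off a discrete set, across which its kernel and image extend as holomorphic subbundles} \cite[Proposition 2.2]{BW}. Kernels and images will always mean these extensions. Passing to $\ov M$ gives the corresponding facts for $A''$.

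Let $\vp$ be harmonic. Its \emph{Gauss bundles} are $G'(\vp)=\image A'_\vp$ and $G''(\vp)=\image A''_\vp$, and $G^{(i)}$ denotes the $i$th iterate of $G'$. We call $\vp$ \emph{$\pa'$-reducible} if $\rk G'(\vp)<\rk\vp$, and \emph{$\pa''$-reducible} if $\rk G''(\vp)<\rk\vp$. Given a holomorphic subbundle $\be$ of $\vp$ with
\begin{equation}\label{kernel}
\be\subseteq\ker(A'_{\vp^\perp}\circ A'_\vp),
\end{equation}
\emph{forward replacement of $\be$} is the passage from $\vp$ to $(\vp\ominus\be)\oplus A'_\vp(\be)$. A \emph{backward replacement} is a forward replacement on $\ov M$.

\begin{remark}
In \cite{PW}, the passage from $\vp$ to $G'(\vp)$ is also called a forward replacement, though $\be=\vp$ need not satisfy \eqref{kernel}. If such steps are allowed, a weaker form of Theorem~\ref{th:main} follows from the termination of the harmonic sequence. All replacements in our theorems satisfy \eqref{kernel} or its conjugate, so the theorems hold under either convention.
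\end{remark}

\section{Replacements, degree, and finite uniton number}

\subsection{Adapted loops}
Equation \eqref{extsol} involves both $A'_\vp$ and $A'_{\vp^\perp}$. We begin by removing the second of these. Call a loop $P$ \emph{adapted} to a subbundle $\vp$ if
\begin{equation}\label{adapted}
\pa_zP=(\la^{-2}-1)\,P A'_\vp .
\end{equation}

\begin{lemma}\label{lem:gauge}
A smooth map $\vp:M\to G_k(\C^n)$ is harmonic of finite uniton number if and only if it has a polynomial adapted loop.
\end{lemma}

\begin{proof}
Write $a=A'_\vp$, $b=A'_{\vp^\perp}$ and $Q=\pi_\vp+\la\pi_\vp^\perp$. By \eqref{identities}, $\pa_zQ=(1-\la)(a-b)$, and \eqref{extsol} reads $\Phi^{-1}\pa_z\Phi=(\la^{-1}-1)(a+b)$. In terms of $P=\Phi Q$, this equation is equivalent to
\[
P^{-1}\pa_zP=(\la^{-1}-1)(\la^{-1}a+\la b)+(1-\la)(\la^{-1}a-b)=(\la^{-2}-1)a .
\]
If $\Phi$ is polynomial, so is $P$. If $P$ is polynomial, so is $\la\Phi$, which satisfies \eqref{extsol} whenever $\Phi$ does.
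\end{proof}

Fix a point $z_0\in M$. For $\vp$ harmonic of finite uniton number, define the non-negative integer
\[
d(\vp)=\min\bigl\{\deg_\la\det P(\la,z_0): P\text{ is a polynomial loop adapted to }\vp\bigr\}.
\]

\subsection{The effect of a replacement}\label{subsec:effect}
Let $\vp$ be harmonic and $\be$ a holomorphic subbundle of $\vp$. Set $\ga=A'_\vp(\be)$, and suppose that $A'_{\vp^\perp}(\ga)\subseteq\be$. Put
\[
\de=\vp\ominus\be,\qquad \ep=\vp^\perp\ominus\ga,\qquad \wt\vp=\de\oplus\ga,\qquad\text{so that}\quad\wt\vp^\perp=\be\oplus\ep .
\]
This covers forward replacements, where $A'_{\vp^\perp}(\ga)=0$, and the case $\be=\vp$, where $\wt\vp=G'(\vp)$. We have
\begin{equation}\label{zeros}
A'_{\de,\be}=0,\qquad A'_{\ep,\ga}=0,\qquad A'_{\be,\ep}=0,\qquad A'_{\ga,\de}=0 .
\end{equation}
The first two equations say that $\be$ and $\ga$ are holomorphic in $\vp$ and $\vp^\perp$; the last two say that $A'_\vp(\be)\subseteq\ga$ and $A'_{\vp^\perp}(\ga)\subseteq\be$. The remaining forms $A'$ are the arrows of the following diagram, in which the dashed arrow vanishes for a forward replacement:
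\[
\xymatrix@C=4pc@R=2.4pc{
\de \ar@<0.5ex>[r]\ar[dr] & \ep \ar@<0.5ex>[l]\ar[dl]\\
\be \ar[u]\ar@<0.5ex>[r] & \ga \ar[u]\ar@<0.5ex>@{-->}[l]
}
\]

\begin{proposition}\label{prop:descent}
With this notation, set $R=\pi_\ga^\perp+\la^{-2}\pi_\ga$.
\begin{enumerate}
\item[(i)] A loop $P$ is adapted to $\vp$ if and only if $PR$ is adapted to $\wt\vp$.
\item[(ii)] If $\vp$ is of finite uniton number, then $\wt\vp$ is harmonic of finite uniton number, and
\[
d(\wt\vp)\leq d(\vp)-2\rk\ga .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{identities} and \eqref{zeros},
\[
A'_\vp=A'_{\be,\ga}+A'_{\de,\ga}+A'_{\de,\ep},\qquad
\pa_z\pi_\ga=A'_{\ga,\be}+A'_{\ga,\ep}-A'_{\be,\ga}-A'_{\de,\ga},
\]
and so
\[
A'_\vp+\pa_z\pi_\ga=A'_{\de,\ep}+A'_{\ga,\be}+A'_{\ga,\ep}=A'_{\wt\vp}.
\]
Write $\kappa=\la^{-2}-1$, so that $R=I+\kappa\pi_\ga$. We have $RA'_{\wt\vp}=A'_{\wt\vp}$ because $\ga\subseteq\wt\vp$, and $A'_\vp R=A'_\vp$ because $\ga\subseteq\vp^\perp$. Therefore
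\begin{align*}
\pa_z(PR)-\kappa PRA'_{\wt\vp}
&=(\pa_zP)R+\kappa P(\pa_z\pi_\ga-A'_{\wt\vp})\\
&=(\pa_zP-\kappa PA'_\vp)R .
\end{align*}

(ii) Let $P=P_0+\la P_1+\cdots$ be a polynomial adapted loop which realizes $d(\vp)$. The coefficients of $\la^{-2}$ and $\la^{-1}$ in \eqref{adapted} give $P_0A'_\vp=P_1A'_\vp=0$. As $\ga\subseteq\image A'_\vp$, it follows that $P_0\pi_\ga=P_1\pi_\ga=0$ off a discrete set, and so everywhere by continuity. Hence $PR=P\pi_\ga^\perp+\la^{-2}P\pi_\ga$ is polynomial. Now apply (i) and Lemma~\ref{lem:gauge}, and note that $\det(PR)=\la^{-2\rk\ga}\det P$.
\end{proof}

\subsection{The structure theorems}
We need two elementary facts from \cite{BW}, the second being a form of its Reduction Theorem. We include their proofs.

\begin{lemma}\label{lem:inverse}
Let $\wt\vp$ be obtained from a harmonic map $\vp$ by forward replacement of $\be$, and suppose that $\ga=A'_\vp(\be)$ has the same rank as $\be$. Then $A''_{\wt\vp}(\ga)=\be$, and $\vp$ is obtained from $\wt\vp$ by backward replacement of $\ga$.
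\end{lemma}

\begin{proof}
We use \eqref{zeros} and take adjoints. Since $A'_{\ga,\de}=0$, the bundle $\ga$ is antiholomorphic in $\wt\vp$. Since $A'_{\ep,\ga}=0$, we have $A''_{\wt\vp}|_\ga=-(A'_{\be,\ga})^*$, whose image is $\be$ by the assumption on ranks. Finally, $A''_{\wt\vp^\perp}$ vanishes on $\be$, because $A'_{\de,\be}=0$ and, by \eqref{kernel}, $A'_{\ga,\be}=0$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $\vp$ be harmonic of finite uniton number. Set $\al=\ker A''_\vp\subseteq\vp$ and $\psi=\vp\ominus\al=\image A'_{\vp^\perp}$. Then $\psi$ is harmonic of finite uniton number, $\rk\psi=\rk G''(\vp)$, and $\al$ is a holomorphic subbundle of $\bigl(\psi\oplus G''(\psi)\bigr)^\perp$.
\end{lemma}

\begin{proof}
The bundle $\chi=G''(\vp)$ has the same rank as $\psi$. It is antiholomorphic in $\vp^\perp$, so $A'_\chi=A'_{\chi,\vp}=-(A''_\vp)^*$, and hence $G'(\chi)=\psi$. By Lemma~\ref{lem:basic}(i) and Proposition~\ref{prop:descent}, applied on $\ov M$ and then on $M$, both $\chi$ and $\psi$ are harmonic of finite uniton number. Since $\psi$ is holomorphic in $\vp$, we have $G''(\psi)=A''_\vp(\psi)=\chi$, which is orthogonal to $\al$. Lastly, $\pa_{\zbar}$ takes sections of $\al$ into $\vp=\psi\oplus\al$, so $\al$ is holomorphic in $(\psi\oplus\chi)^\perp$.
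\end{proof}

We can now prove the main result; for $k=2,3,4,5$ it gives \cite[Theorem 2.28]{PW}.

\begin{theorem}\label{th:main}
For any $k\geq1$, every harmonic map $\vp:M\to G_k(\C^n)$ of finite uniton number belongs to a sequence $\vp_0,\ldots,\vp_N:M\to G_k(\C^n)$ of such maps with the following properties.
\begin{enumerate}
\item[(i)] The map $\vp_0$ is $\pa''$-reducible. Either it is holomorphic, or $\vp_0=\psi\oplus\al$, where $\psi:M\to G_t(\C^n)$ is harmonic of finite uniton number, $1\leq t<k$, and $\al$ is a holomorphic subbundle of $\bigl(\psi\oplus G''(\psi)\bigr)^\perp$.
\item[(ii)] $\vp_N=\vp$.
\item[(iii)] For $0\leq i<N$, forward replacement of some holomorphic line subbundle of $\vp_i$ gives $\vp_{i+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\vp$ is not $\pa'$-reducible, so that $A'_\vp$ is injective on $\vp$ off a discrete set. By Lemma~\ref{lem:basic}(ii), the holomorphic endomorphism $A'_{\vp^\perp}\circ A'_\vp=(A^\vp_z)^2|_\vp$ of $\vp$ is nilpotent, so its kernel is non-zero. Choose any holomorphic line subbundle $\be$ of this kernel. (Every non-zero holomorphic bundle on a Riemann surface has a non-zero meromorphic section \cite[\S\S29--30]{Forster}, and so a line subbundle.) Then $A'_\vp(\be)$ has rank one. By Proposition~\ref{prop:descent}, forward replacement of $\be$ gives a harmonic map $\wt\vp:M\to G_k(\C^n)$ of finite uniton number with $d(\wt\vp)\leq d(\vp)-2$. Since $d\geq0$, finitely many such steps lead to a $\pa'$-reducible map. By Lemma~\ref{lem:inverse}, each step is undone by backward replacement of a line subbundle.

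By Lemma~\ref{lem:basic}(i), we may run this argument on $\ov M$ instead. Reading the resulting sequence in reverse, we obtain (ii) and (iii) with $t:=\rk G''(\vp_0)<k$. If $t=0$, then $\vp_0$ is holomorphic; otherwise Lemma~\ref{lem:reduction} gives (i).
\end{proof}

For $k=1$, the theorem says that a harmonic map $M\to\CP^{n-1}$ of finite uniton number is $G^{(j)}(h)$ for some holomorphic map $h:M\to\CP^{n-1}$ and some $j\geq0$, cf.\ \cite{EW}.

For $k=2$, the descent can be continued. A \emph{Frenet pair} is a rank two bundle $G^{(j)}(h)\oplus G^{(j+1)}(h)$ with $h:M\to\CP^{n-1}$ holomorphic and $j\geq0$. A \emph{mixed pair} is an orthogonal sum $g\oplus h$ of an antiholomorphic map $g$ and a holomorphic map $h$ into $\CP^{n-1}$ such that $G'(h)\perp g$. The following contains \cite[Theorem 2.12]{PW}.

\begin{theorem}\label{th:G2}
Every harmonic map $\vp:M\to G_2(\C^n)$ of finite uniton number belongs to a sequence $\vp_0,\ldots,\vp_N:M\to G_2(\C^n)$ of such maps with the following properties.
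\begin{enumerate}
\item[(i)] The map $\vp_0$ is a holomorphic map, a Frenet pair or a mixed pair.
\item[(ii)] $\vp_N=\vp$.
\item[(iii)] For $0\leq i<N$, the bundle $\vp_i$ has a holomorphic line subbundle $L_i$ such that backward replacement of $\vp_i\ominus L_i$, or forward replacement of $L_i$, gives $\vp_{i+1}$. All the backward replacements precede the forward ones.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main}, it suffices to obtain any $\vp$ with $\rk G''(\vp)=1$ from a Frenet or mixed pair by backward replacements of line subbundles. Write $\vp=\psi\oplus\al$ as in Lemma~\ref{lem:reduction}; both summands have rank one. The nilpotent map $A'_{\vp^\perp}\circ A'_\vp$ takes values in the line bundle $\psi=\image A'_{\vp^\perp}$, and so vanishes on it. Thus $\be=\psi$ is a holomorphic subbundle of $\vp$ satisfying \eqref{kernel}.

If $\ga=A'_\vp(\psi)$ is non-zero, forward replace $\psi$ to get $\wt\vp=\al\oplus\ga$. By Lemma~\ref{lem:inverse}, this step is undone by backward replacement of $\ga$, and $A''_{\wt\vp}(\ga)=\psi$. Also $A''_{\wt\vp}(\al)\subseteq\psi$, because $\pa_{\zbar}$ takes sections of $\al$ into $\vp$. Hence $G''(\wt\vp)=\psi$ again has rank one, and we can repeat the construction. Each step lowers $d$, so we are reduced to the case $A'_\vp(\psi)=0$, that is, $A'_\psi=A'_{\psi,\al}$.

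If $A'_{\psi,\al}\neq0$, then $\al=G'(\psi)$. By Lemma~\ref{lem:reduction} and the case $k=1$ of Theorem~\ref{th:main}, $\psi=G^{(j)}(h)$ with $h$ holomorphic, so $\vp$ is a Frenet pair.

If $A'_{\psi,\al}=0$, then $\psi$ is an antiholomorphic map. Further, $A''_\al=A''_{\al,\psi}+A''_\vp|_\al=0$, so $\al$ is a holomorphic map. Since $\psi$ is holomorphic in $\vp$, we have $A'_{\al,\psi}=0$, that is, $G'(\al)\perp\psi$. So $\vp$ is a mixed pair.
\end{proof}

\section{Applications and complements}

\subsection{The harmonic sequence}
The Gauss bundles of any harmonic map are harmonic \cite[Proposition 2.3]{BW}, so its \emph{harmonic sequence} $\bigl(G^{(i)}(\vp)\bigr)$ is defined. The equivalence below is \cite[Theorem 3.5]{PW}; termination for $M=S^2$ is due to Wolfson \cite{Wolfson}.

\begin{theorem}\label{th:sequence}
For a harmonic map $\vp:M\to G_k(\C^n)$, finiteness of the uniton number is equivalent to the vanishing of some $G^{(m)}(\vp)$. In that case,
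\[
2\sum_{i\geq1}\rk G^{(i)}(\vp)\leq d(\vp).
\]
\end{theorem}

\begin{proof}
If $\vp$ has finite uniton number, apply Proposition~\ref{prop:descent}(ii) to each $G^{(i)}(\vp)$ in turn, with $\be$ the whole bundle. This gives the inequality, and so the vanishing. Conversely, if $G^{(m)}(\vp)=0$, then the loop $I$ is adapted to it. Since $R^{-1}$ is polynomial, $m$ applications of Proposition~\ref{prop:descent}(i) give a polynomial loop adapted to $\vp$, and Lemma~\ref{lem:gauge} applies.
\end{proof}

\subsection{Tori of finite type}
Let $\Hp\subseteq L^2(S^1,\C^n)$ be the Hardy space. As in \cite{PW}, a harmonic map on a torus $T^2=\C/\Lambda$ is of \emph{finite type} if its lift to $\C$ has an associated extended solution $\Psi$ with $\Psi(\cdot,z)\Hp=e^{z\xi}\Hp$, where $\xi=\sum_{j=-1}^{q}\la^j\xi_j$ has constant matrix coefficients. For Grassmannian targets, the next result is \cite[Theorem 3.6]{PW}. It is proved there by using Theorem~\ref{th:sequence} to reduce to a case treated in \cite{Pacheco}. That reduction can be bypassed.

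\begin{theorem}\label{th:tori}
The only harmonic maps $T^2\to\U(n)$ which are both of finite type and of finite uniton number are the constant maps.
\end{theorem}

\begin{proof}
Let $\Phi$ be a polynomial extended solution on $T^2$, of degree $r$, associated to such a map. Then $W(z)=\Phi(\cdot,z)\Hp$ is $\Lambda$-periodic and $\la^r\Hp\subseteq W(z)\subseteq\Hp$. By \eqref{extsol}, $u=\Phi\Psi^{-1}$ is independent of $z$. Hence $W(z)=e^{z\eta}W(0)$, where $\eta$ is the bounded operator $u\xi u^{-1}$. The closed subspaces $V_0=\bigcap_zW(z)$ and $V_1=\sum_zW(z)$ are preserved by every $e^{z\eta}$, and so by $\eta$, and $V_1/V_0$ is finite-dimensional. The Pl\"ucker image of $W(z)/V_0$ is therefore the line spanned by $e^{zY}v$, for some non-zero vector $v$ in an exterior power of $V_1/V_0$ and some endomorphism $Y$ of that space.

Let $E$ be the span of the vectors $e^{zY}v$. It is $Y$-invariant, so there is a non-zero linear form $\ell$ on $E$ with $\ell\circ Y=c\,\ell$ for some $c\in\C$. Then $\ell(e^{zY}v)=e^{cz}\ell(v)$, which forces $\ell(v)\neq0$. Thus $e^{-cz}e^{zY}v$ is the unique point of the above line at which $\ell$ takes the value $\ell(v)$. It is consequently a $\Lambda$-periodic entire function of $z$, and so is constant. Hence $W$ is constant.

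It follows that $\Phi(\cdot,0)^{-1}\Phi(\cdot,z)$ and its adjoint both preserve $\Hp$. This loop is thus independent of $\la$, and equals $I$. So $\Phi$, and with it the harmonic map, is constant on $T^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APW1} A.~Aleman, R.~Pacheco and J.~C.~Wood, \emph{Harmonic maps and shift-invariant subspaces}, arXiv:1812.09379.

\bibitem{APW2} A.~Aleman, R.~Pacheco and J.~C.~Wood, \emph{Symmetric shift-invariant subspaces and harmonic maps}, arXiv:1908.01557.

\bibitem{BS} F.~E.~Burstall and S.~M.~Salamon, \emph{Tournaments, flags, and harmonic maps}, Math. Ann. \textbf{277} (1987), 249--265.

\bibitem{BW} F.~E.~Burstall and J.~C.~Wood, \emph{The construction of harmonic maps into complex Grassmannians}, J. Differential Geom. \textbf{23} (1986), 255--297.

\bibitem{EW} J.~Eells and J.~C.~Wood, \emph{Harmonic maps from surfaces to complex projective spaces}, Adv. Math. \textbf{49} (1983), 217--263.

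\bibitem{Forster} O.~Forster, \emph{Lectures on Riemann surfaces}, Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem{Pacheco} R.~Pacheco, \emph{On harmonic tori in compact rank one symmetric spaces}, Differential Geom. Appl. \textbf{27} (2009), 352--361.

\bibitem{PW} R.~Pacheco and J.~C.~Wood, \emph{Diagrams and harmonic maps, revisited}, arXiv:2202.07525.

\bibitem{Segal} G.~Segal, \emph{Loop groups and harmonic maps}, in: Advances in homotopy theory, London Math. Soc. Lecture Note Ser. 139, Cambridge Univ. Press, 1989, 153--164.

\bibitem{SW1} M.~Svensson and J.~C.~Wood, \emph{Filtrations, factorizations and explicit formulae for harmonic maps}, arXiv:0909.5582.

\bibitem{SW2} M.~Svensson and J.~C.~Wood, \emph{New constructions of twistor lifts for harmonic maps}, arXiv:1106.1832.

\bibitem{Uhlenbeck} K.~Uhlenbeck, \emph{Harmonic maps into Lie groups: classical solutions of the chiral model}, J. Differential Geom. \textbf{30} (1989), 1--50.

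\bibitem{Valli} G.~Valli, \emph{On the energy spectrum of harmonic $2$-spheres in unitary groups}, Topology \textbf{27} (1988), 129--136.

\bibitem{Wolfson} J.~G.~Wolfson, \emph{Harmonic sequences and harmonic maps of surfaces into complex Grassmann manifolds}, J. Differential Geom. \textbf{27} (1988), 161--178.

\bibitem{Wood} J.~C.~Wood, \emph{The explicit construction and parametrization of all harmonic maps from the two-sphere to a complex Grassmannian}, J. Reine Angew. Math. \textbf{386} (1988), 1--31.

\end{thebibliography}

\end{document}
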